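\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}

\title{A short proof of the fluctuation theorem\\ for fully pushed stochastic fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a fully pushed travelling wave, of normalised speed $\alpha\in(0,3/2)$, subject to Wright--Fisher noise of variance $1/N$. A theorem of Etheridge, Forien, Hughes and Penington makes two assertions about times of order $N$: the position of the front converges to a Brownian motion with drift, and the solution stays close to a shift of the wave in $L^2(e^{\alpha x}dx)$, uniformly in time. We give a short proof of the first assertion for all $\alpha\in(0,3/2)$ and of the second for $\alpha<1$. For $\alpha\geq1$ we prove that the second assertion is false as stated, and we correct it: it holds at each fixed time, and it holds uniformly in time for the weights $e^{qx}$ with $0<q<1$, a range which is sharp.

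The proof expands the solution to second order on time intervals of length $\log N$, in a weighted supremum norm. The only estimate it needs on the tip of the front is a first moment bound on a weighted mass.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Travelling waves of reaction-diffusion equations describe invasions, such as that of a favoured gene through a population. A wave is pulled if its speed is set by the linearised equation far ahead of the front, and pushed if growth in the bulk makes it faster. In a population of finite density $N$, random reproduction makes the position of the front fluctuate. Birzu, Hallatschek and Korolev \cite{BHK} predicted that these fluctuations are diffusive on the time scale $N$ only for some pushed waves, which they called fully pushed.

Etheridge, Forien, Hughes and Penington \cite{EFHP} formulated this prediction as a limit theorem, with explicit drift and variance. Our aim is to give a simple proof. Along the way we find that their description of the shape of the front has to be amended in part of the fully pushed regime.

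\subsection{Summary of the main results}

The setting is that of \cite{EFHP}. Let $f\in C^2([0,1])$ have a Lipschitz second derivative and satisfy $f(0)=f(1)=0$ and $f'(1)<0$. Suppose that $\alpha>0$ and $m:\R\to[0,1]$ satisfy
\begin{equation}\label{eq:m}
m''+\alpha m'+f(m)=0,\qquad m(-\infty)=1,\qquad m(x)\sim k_0e^{-x}\ \text{ as }x\to\infty,
\end{equation}
with $k_0>0$. The decay rate has been set to $1$ by scaling, so that $f'(0)=\alpha-1$. The wave is pushed when $\alpha<2$, and \emph{fully pushed} when $\alpha<3/2$. An example is $f(u)=u(1-u)(2u-1+\alpha)$, with $m(x)=(1+e^x)^{-1}$. We write $m_\eta=m(\cdot-\eta)$.

With $W$ a space-time white noise, we study
\begin{equation}\label{eq:u}
du^N_t=\big(\partial_{xx}u^N_t+f(u^N_t)\big)\,dt+\sqrt{N^{-1}u^N_t(1-u^N_t)}\,dW .
\end{equation}
By a \emph{front} we mean a continuous function $\R\to[0,1]$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. We quote the following qualitative result.

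\begin{lemma}[{\cite[Theorem 1.1 and Section 2]{MMR}}]\label{lem:MMR}
If $u^N_0$ is a front, then \eqref{eq:u} has a continuous $[0,1]$-valued mild solution, unique in law. Almost surely, for each $t$ there is $R<\infty$ such that, for all $s\leq t$, $u^N_s=1$ on $(-\infty,-R]$ and $u^N_s=0$ on $[R,\infty)$.
\end{lemma}

Distances will be measured in the norms
\[
\|g\|_{2,q}=\Big(\int_\R g(x)^2e^{qx}\,dx\Big)^{1/2},\qquad
\|g\|_{\infty,\lambda}=\sup_{x\in\R}\,(1+e^{\lambda x})|g(x)|.
\]

\begin{assumption}\label{ass}
Each $u^N_0$ is a front, and there are $a,C_0>0$ and a bounded sequence $(\eta^N)$ such that
\[
\|u^N_0-m_{\eta^N}\|_{\infty,1/2}\leq C_0N^{-a},\qquad
\int_0^\infty u^N_0(x)e^x\,dx+\int_{-\infty}^0(1-u^N_0(x))\,dx\leq C_0N .
\]
\end{assumption}

This is implied by the assumption made in \cite{EFHP}. We check this in Appendix~\ref{app}, where we also correct a misprint in that assumption.

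To define the limiting coefficients, let $K_t(x,y)$ be the kernel, with respect to Lebesgue measure, of the semigroup $S_t=e^{t\cL}$, where $\cL=\partial_{xx}+\alpha\partial_x+f'(m)$. Put
\[
\varphi=-m',\qquad \psi(x)=\frac{\varphi(x)e^{\alpha x}}{\|\varphi\|_{2,\alpha}^2},\qquad
J_t(y)=\int_\R\psi(x)f''(m(x))K_t(x,y)^2\,dx,
\]
and
\begin{equation}\label{eq:A}
A_1=\int_\R\psi^2\,m(1-m)\,dy,\qquad
A_2=-\int_0^\infty\!\!\int_\R J_t\,m(1-m)\,dy\,dt,\qquad
\mu=\frac\alpha4A_1+\frac12A_2 .
\end{equation}
These are the constants of \cite{EFHP}, whose kernel $p_{0,t}(m,x,y)$ equals $K_t(x,y)e^{-\alpha y}$. We show in Section~\ref{sec:coord} that they are finite.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,3/2)$ and $T>0$, suppose that Assumption~\ref{ass} holds, and set $v^N_t(x)=u^N_{Nt}(x+\alpha Nt)$. There are real-valued processes $\xi^N$ with the following properties as $N\to\infty$.
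\begin{enumerate}
\item[(a)] The process $(\xi^N_t-\xi^N_0)_{t\leq T}$ converges in distribution in $D([0,T],\R)$ to $(-\mu t+\sqrt{A_1}B_t)_{t\leq T}$, where $B$ is a standard Brownian motion.
\item[(b)] For all $\lambda\in(0,1/2)$ and $q\in(0,1)$, in probability,
\[
\sup_{t\leq T}\|v^N_t-m_{\xi^N_t}\|_{\infty,\lambda}\to0
\qquad\text{and}\qquad
\sup_{t\leq T}\|v^N_t-m_{\xi^N_t}\|_{2,q}\to0 .
\]
\item[(c)] For each $t\in(0,T]$ and $q\in(0,3/2)$, and in particular for $q=\alpha$, we have $\|v^N_t-m_{\xi^N_t}\|_{2,q}\to0$ in probability.
\end{enumerate}
\end{theorem}

The main theorem of \cite{EFHP} consists of (a) together with the second limit in (b) for $q=\alpha$. Theorem~\ref{thm:main} therefore contains it when $\alpha<1$. When $1\leq\alpha<3/2$ we do not obtain that uniform limit with $q=\alpha$. The next result shows that it is false, however $\xi^N$ is chosen.

\begin{theorem}\label{thm:sharp}
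In the setting of Theorem~\ref{thm:main}, let $\Delta^N_q=\sup_{t\leq T}\inf_{\eta\in\R}\|v^N_t-m_\eta\|_{2,q}$. If $q\in(1,2)$, then $\Delta^N_q\to\infty$ in probability. If $q=1$, then
\[
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \bP(\Delta^N_1\leq\delta)=0 .
\]
\end{theorem}

\begin{remark}
Here is the heuristic behind Theorem~\ref{thm:sharp}. Far ahead of the front, the solution has mean of order $e^{-x}$ and consists of clumps of height $1/N$ and width $1$. Such clumps should appear at $x$ at a rate of order $Ne^{-x}$, so by time $NT$ some of them reach $x\approx2\log N$. One clump there contributes $N^{2q-2}$ to the squared norm.

The argument of \cite{EFHP} relies instead on the claim that the support stays below $(1+c)\log N$ until time $NT$. In their Section~5.1, a random walk parameter is defined in terms of a step length $\bar\Lambda(\delta)$, and $\delta$ is then required to be smaller than a power of that parameter. This choice appears to be circular, and we believe it to be the source of the discrepancy. Our proofs depend neither on this diagnosis nor on the heuristic.
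\end{remark}

\subsection{Relation to existing literature}

The proof in \cite{EFHP} follows Katzenberger \cite{Kat} and Funaki \cite{Fun}. It applies It\^o's formula to the map that sends a profile to its asymptotic phase under the deterministic flow. This requires estimates on two Fr\'echet derivatives of that map, an energy functional for a mollified solution, H\"older estimates, and quantitative control of the support. None of these is used here.

We follow the other classical approach to interface fluctuations, in which one expands around a fixed wave for a while and then recentres. It was developed for stationary fronts with additive noise by Brassesco, De Masi and Presutti \cite{BDP}, and by Brassesco and Butt\`a \cite{BB}, who obtained a drift for non-symmetric reaction terms. Explicit phase updates at discrete times also appear in \cite{GWW,vW}. The use of weighted supremum norms for travelling waves goes back to Sattinger \cite{Sat}.

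Three ideas are taken from \cite{EFHP}, and reproved below: an exponentially weighted mass has a restoring drift; $S_t$ is conjugate to a Markov semigroup; and $\int\psi f''(m)\varphi^2\,dx=0$. We also use the factorisation method \cite{DKZ}, Harris' ergodic theorem \cite{HM} and the martingale central limit theorem \cite{JS}. The proof of Theorem~\ref{thm:sharp} uses the exponential of a linear functional, as is customary in the study of supports \cite{Tri,MMR}. The importance of rare excursions of the tip is familiar from \cite{BDMM,BHK}.

\paragraph{Overview of the proof}
We work in $\|\cdot\|_{\infty,\lambda}$, where the nonlinearity can be Taylor expanded. The linearised equation has a spectral gap in this norm if $\alpha-1<\lambda<1$. The noise coefficient is about $N^{-1/2}e^{-x/2}$, so it has finite norm if $\lambda<1/2$. These requirements are compatible exactly when $\alpha<3/2$.

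The main step is to bound the stochastic convolution, in this norm, by roughly $N^{-1/2}\cV^{\lambda/\theta}$. Here $\cV$ is essentially the mass of the solution weighted by $e^{\theta x}$, and $2\lambda<\theta<1$. Since $\lambda/\theta<1/2$, a \emph{first} moment of $\cV$ gives a moment of order $p>2$ of the convolution. This suffices for a union bound over $N$ units of time, and for discarding the cubic terms of the expansion. The linear terms then produce the Brownian motion, and the quadratic terms produce the drift.

\section{Coordinates along the stable manifold}\label{sec:coord}

From now on $\alpha\in(0,3/2)$. Fix $\lambda$, $\theta$ and $p$ with
\begin{equation}\label{eq:param}
\max(\alpha-1,0)<\lambda<\tfrac12,\qquad 2\lambda<\theta<1,\qquad 2<p<\min(3,\theta/\lambda).
\end{equation}
The letters $C$ and $c$ denote positive constants which do not depend on $N$, and $N$ is always taken large enough. Write
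\[
\rho(x)=(1+e^{\lambda x})^{-1},\qquad \|g\|=\|g\|_{\infty,\lambda}=\sup|g|/\rho .
\]
Then $\|g\|_\infty\leq\|g\|$, $\|g_1g_2\|\leq\|g_1\|\|g_2\|$ and $\|g(\cdot+h)\|\leq e^{|h|}\|g\|$.

We need some classical facts about the profile. A $[0,1]$-valued wave joining $1$ to $0$ has $m'<0$ everywhere \cite[Lemma~2.1]{FM}, so $\varphi,\psi>0$. Since $f'(1)<0$, both $1-m$ and $m'$ decay exponentially at $-\infty$. By \eqref{eq:m}, $m$ solves a linear equation with bounded coefficients, so $|m'(x)|\leq C\sup_{|y-x|\leq1}m(y)$. Using \eqref{eq:m} again, $m$ and its first four derivatives are bounded by $C(1\wedge e^{-x})$. As $\lambda>\alpha-1$, it follows that
\begin{equation}\label{eq:psi}
\int_\R(\psi+|\psi'|)\rho\,dx<\infty,\qquad \psi\leq C/\rho,\qquad \int_\R\frac{\psi m}{\rho}\,dx<\infty .
\end{equation}

Define
\[
\ell(g)=\int_\R g\psi\,dx,\qquad \Pi g=g-\ell(g)\varphi .
\]
Both maps are bounded for $\|\cdot\|$. We have $\ell(\varphi)=1$, and integration by parts gives $\ell(m'')=\alpha/2$. For $|h|\leq1$, Taylor's formula and \eqref{eq:psi} give
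\begin{equation}\label{eq:shift}
\big\|m_h-m-h\varphi-\tfrac12h^2m''\big\|\leq C|h|^3,\qquad
|\ell(g(\cdot+h))-\ell(g)|\leq C|h|\,\|g\| .
\end{equation}
In particular $\ell(m_h-m)=h+\frac\alpha4h^2+O(|h|^3)$. Inverting this relation to second order, we define the \emph{phase} of a front $w$ to be
\begin{equation}\label{eq:phase}
\Theta(w)=\ell(w-m)-\frac\alpha4\,\ell(w-m)^2 .
\end{equation}

The next proposition, proved in Section~\ref{sec:semigroup}, contains all that we need about the linearised equation.

\begin{proposition}\label{prop:lin}
For all $t>0$ and $x,y\in\R$, we have $K_t(x,y)\geq0$ and $\ell(K_t(\cdot,y))=\psi(y)$, so that $\ell\circ S_t=\ell$. Moreover,
\begin{align}
K_t(x,y)\rho(y)/\rho(x)&\leq \mathsf g_t(x-y):=Ct^{-1/2}e^{-(x-y)^2/8t}\qquad\text{if }t\leq1,\label{eq:gauss}\\
\|S_tg-\ell(g)\varphi\|&\leq Ce^{-ct}\|g\|,\label{eq:gap}\\
|J_t(y)|&\leq Ct^{-1/2}e^{-ct}\,\psi(y)/\rho(y).\label{eq:J}
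\end{align}
\end{proposition}

It follows that $\|S_tg\|\leq C\|g\|$ for all $t$. By \eqref{eq:psi} and \eqref{eq:J}, the integrals in \eqref{eq:A} converge.

\section{Proof of the main result}\label{sec:proof}

In the moving frame, $w^N_t=u^N_t(\cdot+\alpha t)$ solves, for another white noise $W$,
\begin{equation}\label{eq:w}
dw_t=\big(\partial_{xx}w_t+\alpha\partial_xw_t+f(w_t)\big)\,dt+\sqrt{N^{-1}w_t(1-w_t)}\,dW .
\end{equation}
We divide time into blocks of length $\tau=\lceil\log N\rceil$ and recentre at the end of each block. Set
\begin{equation}\label{eq:xi}
\eta_0=\eta^N,\qquad \eta_{k+1}=\eta_k+\Theta\big(w^N_{(k+1)\tau}(\cdot+\eta_k)\big),\qquad \xi^N_t=\eta_{\lfloor Nt/\tau\rfloor}.
\end{equation}
This definition does not involve $\lambda$, $\theta$ or $p$. The tails of a front $w$ will be controlled by the weighted mass
\[
\cV(w)=1+\int_\R w\,e^{\theta x}\,dx+\int_\R(1-w)\rho\,dx ,
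\]
which satisfies $\cV(w(\cdot+h))\leq e^{|h|}\cV(w)$.

We first state three results about a single block. Let $(w_t)_{t\leq\tau}$ be any solution of \eqref{eq:w} started from an $\cF_0$-measurable front, and write $\E_0$ and $\bP_0$ for conditioning on $\cF_0$. Put
\[
z_t=w_t-m,\qquad \sigma=\tau\wedge\inf\{t\geq0:\|z_t\|\geq\tau^{-2}\},\qquad H_t=\ind_{\{t\leq\sigma\}}w_t(1-w_t).
\]
By Lemma~\ref{lem:MMR}, $\|z_t\|$ and $\cV(w_t)$ are finite and continuous in $t$. Let
\[
Y_t(x)=N^{-1/2}\int_0^t\!\!\int_\R K_{t-r}(x,y)\sqrt{H_r(y)}\,W(dy\,dr).
\]
With $Q(z)=f(m+z)-f(m)-f'(m)z$, the mild form of the equation for $z$ reads
\begin{equation}\label{eq:mild}
z_t=S_tz_0+Y_t+\int_0^tS_{t-r}Q(z_r)\,dr,\qquad t\leq\sigma .
\end{equation}
We measure the size of the perturbation by
\[
Y^*=\sup_{t\leq\tau}\|Y_t\|,\qquad D=\|z_0\|+Y^*,\qquad \Xi=\|\Pi Y_\tau\|+\tau^{-1/2}Y^*,
\]
and call $G=\{D\leq\tau^{-3}\}$ the good event. The phase increment and the recentred deviation are
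\[
h=\Theta(w_\tau),\qquad \tilde z=w_\tau(\cdot+h)-m .
\]
The parts of $h$ which are linear and quadratic in the noise will be
\[
M=\ell(Y_\tau),\qquad U=\frac12\int_0^\tau\ell\big(f''(m)Y_t^2\big)\,dt-\frac\alpha4M^2 .
\]
The constants in the following statements do not depend on $w_0$.

\begin{proposition}\label{prop:path}
On $G$ we have $\sigma=\tau$, $\sup_{t\leq\tau}\|z_t\|+|h|\leq CD$, and
\begin{align}
\|\tilde z\|&\leq\tfrac12\|z_0\|+C\Xi,\label{eq:contract}\\
|\ell(\tilde z)|&\leq C\big(D\|\tilde z\|+D^3\big),\label{eq:centre}\\
|h-M-U|&\leq C\big(|\ell(z_0)|+D\|z_0\|+\tau^2D^3\big).\label{eq:expand}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:mom}
For $t\leq\tau$,
\begin{align}
\E_0\big[\cV(w_t)\ind_{\{t\leq\sigma\}}\big]&\leq e^{-ct}\cV(w_0)+C,\label{eq:mass}\\
\E_0[\Xi^p]&\leq CN^{-p/2}\cV(w_0).\label{eq:Xi}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:coef}
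We have $\E_0[M]=0$ and
\[
\big|N\E_0[M^2]-\tau A_1\big|+\big|N\E_0[U]+\tau\mu\big|\leq C\big(\tau^{-c}\cV(w_0)+\tau^{1-c}+\tau\,\bP_0(G^c)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\lfloor NT/\tau\rfloor+1$. Since $\eta_k$ is $\cF_{k\tau}$-measurable, the process $w^{(k)}_t=w^N_{k\tau+t}(\cdot+\eta_k)$ solves \eqref{eq:w} for a shifted white noise. The three propositions therefore apply to it, conditionally on $\cF_{k\tau}$. We index the corresponding objects by $k$, and note that $h_k=\eta_{k+1}-\eta_k$ and $\tilde z^{(k)}=z^{(k+1)}_0$.

Let $E_k=G_0\cap\dots\cap G_{k-1}\in\cF_{k\tau}$, with $E_0$ the whole space. Redefine $D_k$, $\Xi_k$, $M_k$ and $U_k$ to be zero outside $E_k$, and put
\[
d_k=\|z^{(k)}_0\|\ind_{E_k},\qquad V_k=\E\big[\cV(w^{(k)}_0)\ind_{E_k}\big].
\]
Assumption~\ref{ass} gives $d_0\leq CN^{-a}$ and $V_0\leq CN$. Unless indicated otherwise, sums run over $0\leq k<n$.

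\medskip\noindent\emph{Step 1: all blocks are good.}
On $E_{k+1}$ we have $\sigma_k=\tau$ and $|h_k|\leq1$, so \eqref{eq:mass} gives $V_{k+1}\leq\frac12V_k+C$. Hence
\begin{equation}\label{eq:Vk}
V_k\leq C(1+2^{-k}N),\qquad \sum V_k\leq CN,\qquad \sum V_k^{2/p}\leq C(n+N^{2/p})\leq CN/\tau .
\end{equation}
By \eqref{eq:Xi} and Jensen's inequality, $\sum\E[\Xi_k^p]\leq CN^{1-p/2}$ and $\sum\E[\Xi_k^2]\leq C/\tau$. By \eqref{eq:contract}, $d_{k+1}\leq\frac12d_k+C\Xi_k$, so that $\sum_{k\leq n}d_k^r\leq C(d_0^r+\sum\Xi_k^r)$ for $r\in\{2,p\}$. Since $D_k\leq d_k+\tau^{1/2}\Xi_k$ and $p>2$, we obtain
\begin{equation}\label{eq:sums}
\sum_{k\leq n}\E[d_k^2]\leq C/\tau,\qquad \sum\E[D_k^2]\leq C,\qquad \sum\E[D_k^p]\leq N^{-c}.
\end{equation}
In particular,
\[
\bP(E_n^c)=\sum\bP(E_k\cap G_k^c)\leq\tau^{3p}\sum\E[D_k^p]\to0 .
\]

\medskip\noindent\emph{Step 2: the remainders are negligible.}
On $E_n$ we have $D_k^3\leq D_k^p$, so \eqref{eq:centre} and \eqref{eq:expand} give
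\[
\sum|h_k-M_k-U_k|\leq C\Big(d_0+\sum D_k(d_k+d_{k+1})+\tau^2\sum D_k^p\Big).
\]
By \eqref{eq:sums} and the Cauchy--Schwarz inequality, the right-hand side has expectation $O(\tau^{-1/2})$. To prove (a), we may therefore replace $\xi^N_t-\xi^N_0$ by $\sum_{k<\lfloor Nt/\tau\rfloor}(M_k+U_k)$.

\medskip\noindent\emph{Step 3: the position.}
Write $\E_k$ for expectation given $\cF_{k\tau}$. Proposition~\ref{prop:coef} and \eqref{eq:Vk} give
\[
\sum\E\Big[\ind_{E_k}\Big(\Big|\E_k[M_k^2]-\frac{\tau A_1}N\Big|+\Big|\E_k[U_k]+\frac{\tau\mu}N\Big|\Big)\Big]
\leq\frac CN\big(\tau^{-c}N+n\tau^{1-c}+\tau\big)\to0 .
\]
Thus, in probability and uniformly in $t\leq T$,
\begin{equation}\label{eq:char}
\sum_{k<\lfloor Nt/\tau\rfloor}\E_k[M_k^2]\to A_1t,\qquad \sum_{k<\lfloor Nt/\tau\rfloor}\E_k[U_k]\to-\mu t .
\end{equation}
Since $|U_k|\leq C\tau D_k^2$ and $1<p/2<2$, Burkholder's inequality yields
\[
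\E\Big[\max_{j\leq n}\Big|\sum_{k<j}(U_k-\E_k[U_k])\Big|^{p/2}\Big]\leq C\sum\E\big[|U_k|^{p/2}\big]\leq C\tau^{p/2}N^{-c}\to0 .
\]
So $\sum_{k<\lfloor Nt/\tau\rfloor}U_k\to-\mu t$ uniformly, in probability.

The $M_k$ are martingale differences, and $\sum\E[|M_k|^p]\leq C\sum\E[D_k^p]\to0$. The martingale central limit theorem \cite[Theorem~VIII.3.33]{JS} states that this Lyapunov condition and the first limit in \eqref{eq:char} imply that $\sum_{k<\lfloor Nt/\tau\rfloor}M_k$ converges in distribution in $D([0,T],\R)$ to $\sqrt{A_1}B$. This proves (a).

\medskip\noindent\emph{Step 4: the shape.}
Write $Nt=k\tau+r$ with $0\leq r<\tau$. Then $v^N_t-m_{\xi^N_t}=z^{(k)}_r(\cdot-\xi^N_t)$. By (a), $\sup_{t\leq T}|\xi^N_t|$ is tight, so the translation changes each norm by a tight factor. On $E_n$ we have $\|z^{(k)}_r\|\leq C\tau^{-3}$ for all $k<n$ and $r\leq\tau$. Also $\|\cdot\|_{2,q}\leq C\|\cdot\|$ for $0<q<2\lambda$, and $\|\cdot\|_{\infty,\lambda'}\leq2\|\cdot\|$ for $0<\lambda'\leq\lambda$. As $\lambda$ can be taken arbitrarily close to $1/2$, (b) follows.

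For (c), choose $\lambda$ and $\theta$ in \eqref{eq:param} with $\lambda+\theta\geq q$. Any front $w$ then satisfies
\[
\|w-m\|_{2,q}^2\leq\|w-m\|\int_\R(w+m)\rho\,e^{qx}\,dx\leq C\|w-m\|\,\cV(w).
\]
For fixed $t>0$ we have $2^{-k}N\leq1$ for large $N$. Hence \eqref{eq:mass} and \eqref{eq:Vk} give $\E[\|z^{(k)}_r\|_{2,q}^2\ind_{E_n}]\leq C\tau^{-3}$, which proves (c).
\end{proof}

\subsection*{Outline of the remaining sections}
Section~\ref{sec:stab} proves Proposition~\ref{prop:path}, and Section~\ref{sec:noise} proves Propositions~\ref{prop:mom} and~\ref{prop:coef}. Section~\ref{sec:tip} proves Theorem~\ref{thm:sharp}, and is not needed for Theorem~\ref{thm:main}. Section~\ref{sec:semigroup} proves Proposition~\ref{prop:lin}.

\section{Stability of the invariant manifold}\label{sec:stab}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
The argument is pathwise. We work on $G$, and for functions the notation $O(\cdot)$ refers to $\|\cdot\|$. Since $f''$ is Lipschitz,
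\[
\|Q(z)\|\leq C\|z\|^2,\qquad \|Q(z)-\tfrac12f''(m)z^2\|\leq C\|z\|^3 .
\]
Let $z^*=\sup_{t\leq\sigma}\|z_t\|$, which is at most $\tau^{-2}$. By \eqref{eq:mild}, $z^*\leq CD+C\tau^{-1}z^*$. Thus $z^*\leq CD<\tau^{-2}$, and $\sigma=\tau$ by continuity. It follows that $|h|\leq CD$ and
\begin{equation}\label{eq:first}
z_t=S_tz_0+Y_t+O(\tau D^2),\qquad t\leq\tau .
\end{equation}

By \eqref{eq:shift},
\begin{equation}\label{eq:rec}
w_\tau-m_h=z_\tau-h\varphi-\tfrac12h^2m''+O(D^3).
\end{equation}
Since $h=\ell(z_\tau)+O(D^2)$, the right-hand side equals $\Pi z_\tau+O(D^2)$. Now \eqref{eq:first}, \eqref{eq:gap} and the bound $\tau D^2\leq\tau^{-2}(\|z_0\|+Y^*)$ give
\[
\|\tilde z\|\leq C\|w_\tau-m_h\|\leq C(e^{-c\tau}+\tau^{-2})\|z_0\|+C\|\Pi Y_\tau\|+C\tau^{-2}Y^*,
\]
which implies \eqref{eq:contract}. Applying $\ell$ to \eqref{eq:rec} and using \eqref{eq:phase}, we find
\[
\ell(w_\tau-m_h)=\ell(z_\tau)-h-\tfrac\alpha4h^2+O(D^3)=O(D^3).
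\]
As $w_\tau-m_h=\tilde z(\cdot-h)$, the second bound in \eqref{eq:shift} gives \eqref{eq:centre}.

Finally, applying $\ell$ to \eqref{eq:mild} gives
\begin{equation}\label{eq:ellz}
\ell(z_\tau)=\ell(z_0)+M+\int_0^\tau\ell(Q(z_t))\,dt .
\end{equation}
In particular $|\ell(z_\tau)^2-M^2|\leq CD(|\ell(z_0)|+\tau D^2)$. By \eqref{eq:first} and \eqref{eq:gap}, we have $\|z_t-Y_t\|\leq C(|\ell(z_0)|+e^{-ct}\|z_0\|+\tau D^2)$, and so
\[
\int_0^\tau\big\|Q(z_t)-\tfrac12f''(m)Y_t^2\big\|\,dt\leq C\big(\tau D|\ell(z_0)|+D\|z_0\|+\tau^2D^3\big).
\]
Insert \eqref{eq:ellz} and these two estimates in $h=\ell(z_\tau)-\frac\alpha4\ell(z_\tau)^2$. Since $\tau D\leq1$, we obtain \eqref{eq:expand}.
\end{proof}

\section{Tail and noise estimates}\label{sec:noise}

\subsection{The weighted mass}

The weak form of \eqref{eq:w} says that $\int w_t\phi\,dx$ is a continuous semimartingale, whose drift and quadratic variation have densities
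\begin{equation}\label{eq:weak}
\int_\R\big(w_t(\phi''-\alpha\phi')+f(w_t)\phi\big)\,dx
\qquad\text{and}\qquad
\frac1N\int_\R w_t(1-w_t)\phi^2\,dx .
\end{equation}
By Lemma~\ref{lem:MMR} and localisation, this extends from compactly supported $\phi$ to every smooth $\phi$ for which $\phi$, $\phi'$ and $\phi''$ decay exponentially at $-\infty$. The corresponding formula for $1-w_t$ holds for test functions which decay in this way at $+\infty$.

\begin{lemma}\label{lem:mass}
The bound \eqref{eq:mass} holds. Moreover, for integers $0\leq j<\tau$ and $\Lambda>0$,
\begin{equation}\label{eq:weakL1}
\bP_0\big(\cV(w_t)>\Lambda\text{ for some }t\in[j,j+1]\cap[0,\sigma]\big)\leq C\cV(w_0)/\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
The drift of $\cV(w_t)$ is
\[
\int_\R\big((\theta^2-\alpha\theta)w_t+f(w_t)\big)e^{\theta x}\,dx-\int_\R f(w_t)\rho\,dx+\int_\R(1-w_t)(\rho''-\alpha\rho')\,dx .
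\]
The last integral is bounded. We have $\theta^2-\alpha\theta+f'(0)=(\theta-1)(\theta-\alpha+1)<0$ and $f'(1)<0$, and $\|w_t-m\|_\infty\leq\tau^{-2}$ for $t<\sigma$. So there are constants $R$ and $c$ such that, for $t<\sigma$,
\[
(\theta^2-\alpha\theta)w_t+f(w_t)\leq-cw_t\ \text{ on }[R,\infty),\qquad
-f(w_t)\leq-c(1-w_t)\ \text{ on }(-\infty,-R].
\]
Since $e^{\theta x}$ is integrable on $(-\infty,R]$ and $\rho$ is integrable on $[-R,\infty)$, the drift is at most $-c\cV(w_t)+C$ for $t<\sigma$.

Hence $e^{c(t\wedge\sigma)}\cV(w_{t\wedge\sigma})-C\int_0^te^{cr}dr$ is a local supermartingale. It is bounded below on $[0,\tau]$, so it is a supermartingale, and \eqref{eq:mass} follows. Likewise, $\ind_{\{j\leq\sigma\}}\big(\cV(w_{t\wedge\sigma})+C(j+1-t)\big)$ is a non-negative supermartingale on $[j,j+1]$. The maximal inequality, \eqref{eq:mass} and $\cV\geq1$ give \eqref{eq:weakL1}.
\end{proof}

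\subsection{The stochastic convolution}

The next lemma bounds a stochastic convolution in the supremum norm, given only an integral bound on the variance of the noise.

\begin{lemma}\label{lem:conv}
Let $b>1$. For every sufficiently large $\nu$ there is a constant $C$ with the following property. Suppose that $H$ is predictable, $0\leq H\leq1$, and $\|H_t/\rho^2\|_{L^b}\leq\beta$ for all $t\leq1$, where $\beta$ is deterministic. Then
\[
Z_t(x)=\int_0^t\!\!\int_\R K_{t-s}(x,y)\sqrt{H_s(y)}\,W(dy\,ds)
\]
has a continuous version, and $\E_0[\sup_{t\leq1}\|Z_t\|^\nu]\leq C\beta^{\nu/2}$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<\frac14(1-\frac1b)$ and let $\nu>\max(2b,\frac3{2\gamma})$. The stochastic Fubini theorem gives the factorisation formula of \cite{DKZ}:
\[
Z_t=\frac{\sin\pi\gamma}\pi\int_0^t(t-r)^{\gamma-1}S_{t-r}\Gamma_r\,dr,
\]
where
\[
\Gamma_r(x)=\int_0^r\!\!\int_\R(r-s)^{-\gamma}K_{r-s}(x,y)\sqrt{H_s(y)}\,W(dy\,ds).
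\]
By \eqref{eq:gauss} and H\"older's inequality, $\|S_ug\|\leq Cu^{-1/(2\nu)}\|g/\rho\|_{L^\nu}$ for $u\leq1$. Since $\gamma>3/(2\nu)$, H\"older's inequality in time yields
\begin{equation}\label{eq:fact}
\sup_{t\leq1}\|Z_t\|^\nu\leq C\int_0^1\|\Gamma_r/\rho\|_{L^\nu}^\nu\,dr .
\end{equation}
Approximating $\Gamma$ by continuous compactly supported functions shows that the factorised version of $Z$ is continuous whenever the right-hand side is finite.

Apply the Burkholder--Davis--Gundy inequality at each $x$, use \eqref{eq:gauss}, and integrate over $x$. With Minkowski's inequality, this gives
\[
\E_0\big[\|\Gamma_r/\rho\|_{L^\nu}^\nu\big]\leq C\,\E_0\Big[\Big(\int_0^r(r-s)^{-2\gamma}\big\|\mathsf g_{r-s}^2*(H_s/\rho^2)\big\|_{L^{\nu/2}}\,ds\Big)^{\nu/2}\Big].
\]
Define $b'\geq1$ by $1/b'=1+2/\nu-1/b$. By Young's inequality, for $u\leq1$,
\[
\big\|\mathsf g_u^2*(H_s/\rho^2)\big\|_{L^{\nu/2}}\leq\beta\|\mathsf g_u^2\|_{L^{b'}}=C\beta u^{-1+1/(2b')}\leq C\beta u^{-1+\frac12(1-\frac1b)}.
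\]
By the choice of $\gamma$, the integral over $s$ is at most $C\beta$. Together with \eqref{eq:fact}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
It remains to prove \eqref{eq:Xi}. For integers $0\leq j<\tau$, let
\[
\zeta_j=\sup_{t\in[j,j+1]}\|Y_t-S_{t-j}Y_j\|.
\]
The process inside the norm is $N^{-1/2}$ times the stochastic convolution started at time~$j$. Take $b=\theta/(2\lambda)>1$. Then
\[
\|H_t/\rho^2\|_{L^b}^b\leq C\int_\R w_t(1-w_t)(1+e^{\theta x})\,dx\leq C\cV(w_t).
\]
So Lemma~\ref{lem:conv} applies to $H_t\ind_{\{\cV(w_t)\leq\Lambda\}}$, with $\beta=C\Lambda^{2\lambda/\theta}$. Outside the event in \eqref{eq:weakL1}, this truncation does not change the convolution on $[j,j+1]$. Therefore, for $s\geq1$,
\[
\bP_0\big(N^{1/2}\zeta_j>s\big)\leq C\cV(w_0)/\Lambda+C\big(\Lambda^{\lambda/\theta}/s\big)^\nu .
\]
Choose $\Lambda=s^{p'}$ with $p<p'<\theta/\lambda$, and then $\nu$ so large that $\nu(1-p'\lambda/\theta)\geq p'$. The right-hand side is then at most $C\cV(w_0)s^{-p'}$. Integrating over $s$,
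\begin{equation}\label{eq:zeta}
\E_0[\zeta_j^p]\leq CN^{-p/2}\cV(w_0).
\end{equation}

For $t\in[i,i+1]$ we have
\[
Y_t=(Y_t-S_{t-i}Y_i)+\sum_{j<i}S_{t-j-1}(Y_{j+1}-S_1Y_j),
\]
so \eqref{eq:gap} gives $\|\Pi Y_t\|\leq C\sum_{j\leq i}e^{-c(i-j)}\zeta_j$. Hence
\begin{equation}\label{eq:perp}
\E_0\Big[\sup_{t\in[i,i+1]}\|\Pi Y_t\|^p\Big]\leq CN^{-p/2}\cV(w_0).
\end{equation}
On the other hand, Proposition~\ref{prop:lin} and the stochastic Fubini theorem give
\begin{equation}\label{eq:ellY}
\ell(Y_t)=N^{-1/2}\int_0^t\!\!\int_\R\psi\sqrt{H_r}\,W(dy\,dr).
\end{equation}
This is a martingale, whose increments within $[j,j+1]$ are bounded by $C\zeta_j$. By the inequalities of Doob and Burkholder, and \eqref{eq:zeta},
\[
\E_0\Big[\sup_{t\leq\tau}|\ell(Y_t)|^p\Big]\leq C\,\E_0\Big[\Big(\sum_{j<\tau}\zeta_j^2\Big)^{p/2}\Big]\leq C(\tau/N)^{p/2}\cV(w_0).
\]
Summing \eqref{eq:perp} over $i<\tau$ and using $\tau\leq\tau^{p/2}$, we get $\E_0[(Y^*)^p]\leq C(\tau/N)^{p/2}\cV(w_0)$. This and \eqref{eq:perp} with $i=\tau-1$ prove \eqref{eq:Xi}.
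\end{proof}

\subsection{Drift and variance}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
By \eqref{eq:ellY}, $\E_0[M]=0$. It\^o's isometry gives
\begin{align*}
N\E_0[M^2]&=\int_0^\tau\!\!\int_\R\psi^2\,\E_0[H_r]\,dy\,dr,\\
N\E_0\Big[\int_0^\tau\ell\big(f''(m)Y_t^2\big)\,dt\Big]&=\int_0^\tau\!\!\int_\R\Big(\int_0^{\tau-r}J_u\,du\Big)\E_0[H_r]\,dy\,dr .
\end{align*}
If $H_r$ is replaced by $m(1-m)$, the right-hand sides become $\tau A_1$ and, by \eqref{eq:J}, $-\tau A_2+O(1)$. By \eqref{eq:psi} and \eqref{eq:J}, the error in each replacement is at most $C\int_0^\tau\E_0[I_r]\,dr$, where
\[
I_r=\int_\R\frac\psi\rho\,\big|H_r-m(1-m)\big|\,dy .
\]
For $r<\sigma$ we have $|H_r-m(1-m)|\leq|z_r|\leq\min(\tau^{-2}\rho,\,w_r+m)$. Use the first bound for $y\leq\log\tau$, and the second for $y>\log\tau$, where $\psi/\rho\leq Ce^{2\lambda y}$. This gives
\[
I_r\leq C\tau^{\lambda-2}+C\tau^{2\lambda-\theta}\cV(w_r)\leq C\tau^{-c}\cV(w_r).
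\]
For $\sigma<r\leq\tau$ we have $H_r=0$, so $I_r\leq C$ by \eqref{eq:psi}. By Proposition~\ref{prop:path}, this case arises only on $G^c$. Using \eqref{eq:mass}, we conclude that
\[
\int_0^\tau\E_0[I_r]\,dr\leq C\tau^{-c}\big(\cV(w_0)+\tau\big)+C\tau\,\bP_0(G^c).
\]
The result follows from the definitions of $U$ and $\mu$.
\end{proof}

\section{The right interface}\label{sec:tip}

We now prove Theorem~\ref{thm:sharp}. The following lemma shows that the solution cannot stay near the wave until time $NT$ while keeping $\int_R^\infty(w^N_t)^2e^x\,dx$ small, however large $R$ is.

\begin{lemma}\label{lem:tip}
For each $K>0$ there are $C_K,\delta_0,R_0>0$ such that the following holds. For $0<\delta\leq\delta_0$ and $R\geq R_0$, let $\varsigma$ be the first time $t$ at which
\[
\inf_{|\eta|\leq K}\|w^N_t-m_\eta\|_\infty\geq\delta e^{-R}\qquad\text{or}\qquad\int_R^\infty(w^N_t)^2e^x\,dx\geq\delta .
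\]
Then $\bP(\varsigma\geq NT)\leq C_K\delta/T$ for all large $N$.
\end{lemma}

\begin{proof}
Write $w=w^N_t$, and define
\[
L=\log(\delta N^2),\qquad \phi(x)=\frac{e^{x-L}}{1+e^{x-L}},\qquad X_t=N\int_\R w\phi\,dx .
\]
Since $\int\phi^2e^{-x}dx=e^{-L}$, the Cauchy--Schwarz inequality on $[R,\infty)$ gives
\begin{equation}\label{eq:X}
0\leq X_t\leq Ne^{R-L}+N(\delta e^{-L})^{1/2}\leq2,\qquad t<\varsigma .
\end{equation}
We show that $e^{6X_t}$ nevertheless has a positive drift.

Let $F(u)=f(u)-(\alpha-1)u$, so that $|F(u)|\leq Cu^2$. From $\phi'=\phi(1-\phi)$ we get
\[
\phi''-\alpha\phi'+(\alpha-1)\phi=(\alpha-3)\phi^2+2\phi^3\geq-3\phi^2 .
\]
By \eqref{eq:weak} and It\^o's formula, the drift of $e^{6X_t}$ is therefore at least
\[
6Ne^{6X_t}\int_\R\big(F(w)\phi-3w\phi^2+3w(1-w)\phi^2\big)\,dx=6Ne^{-L}e^{6X_t}\,\mathcal I(w),
\]
where, because $e^L\phi=(1-\phi)e^x$,
\[
\mathcal I(w)=\int_\R\big(F(w)-3w^2\phi\big)(1-\phi)e^x\,dx\geq\int_\R F(w)e^x\,dx-C\int_\R w^2\phi\,e^x\,dx .
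\]
Let $t<\varsigma$, and choose $|\eta|\leq K$ with $\|w-m_\eta\|_\infty<\delta e^{-R}$. The last integral is at most $e^{2R-L}+\delta\leq2\delta$. Splitting the other integral at $R$, we obtain
\[
\mathcal I(w)\geq\int_{-\infty}^RF(m_\eta)e^x\,dx-C\delta,
\]
with $C$ depending only on $f$.

By \eqref{eq:m}, $F(m)e^x=-\big((m'+(\alpha-1)m)e^x\big)'$. The left-hand side is integrable, so $m'e^x$ has a limit at $+\infty$, which must be $-k_0$. Hence
\[
\int_\R F(m_\eta)e^x\,dx=(2-\alpha)k_0e^\eta\geq3\kappa,\qquad\text{where }\kappa=\tfrac13(2-\alpha)k_0e^{-K}>0 .
\]
For $R_0$ large and $\delta_0$ small, it follows that $\mathcal I(w)\geq\kappa$ for $t<\varsigma$. The drift of $e^{6X_t}$ is then at least $6\kappa/(\delta N)$. By \eqref{eq:X} and optional stopping,
\[
\frac{6\kappa}{\delta N}\,\E[\varsigma\wedge NT]\leq e^{12},
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
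Let $q\in[1,2)$ and $\epsilon>0$. By Theorem~\ref{thm:main}(a), choose $K$ such that $\bP(\sup_{t\leq T}|\xi^N_t|>K)\leq\epsilon$ for large $N$. Then choose $\delta\leq\delta_0$ with $C_K\delta/T\leq\epsilon$, and fix any large $R$. By Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:tip}, for large $N$, with probability at least $1-3\epsilon$ there is $t\leq T$ such that $w=v^N_t$ satisfies
\[
\inf_{|\eta|\leq K}\|w-m_\eta\|_\infty<\delta e^{-R}\qquad\text{and}\qquad\int_R^\infty w^2e^x\,dx\geq\delta .
\]
If $\eta\leq R/4$, the triangle inequality on $[R,\infty)$ gives, for $R$ large,
\[
\|w-m_\eta\|_{2,q}\geq\sqrt\delta\,e^{(q-1)R/2}-Ce^{\eta-(1-q/2)R}\geq\tfrac12\sqrt\delta\,e^{(q-1)R/2}.
\]
If $\eta>R/4$, then $m_\eta\geq m(0)$ and $w\leq m(0)/2$ on $[R/4-1,R/4]$, so $\|w-m_\eta\|_{2,q}\geq ce^{qR/8}$. Thus, for large $N$, with probability at least $1-3\epsilon$,
\[
\Delta^N_q\geq\min\big(\tfrac12\sqrt\delta\,e^{(q-1)R/2},\ ce^{qR/8}\big).
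\]
Since $R$ can be arbitrarily large and $\delta$ does not depend on $R$, both assertions follow.
\end{proof}

\section{The linearised semigroup}\label{sec:semigroup}

We use Harris' theorem in the following form, which is a special case of \cite[Theorem~1.2]{HM}. Let $P$ be a Markov kernel, and let $V\geq0$ satisfy $PV\leq\gamma V+C$ for some $\gamma\in(0,1)$. Suppose that on each sublevel set of $V$ the measures $P(x,\cdot)$ dominate a common non-zero measure. Then $P$ has a unique invariant probability measure $\pi$, and
\begin{equation}\label{eq:harris}
\sup\frac{|P^jg-\pi(g)|}{1+V}\leq Ce^{-cj}\sup\frac{|g|}{1+V},\qquad j\geq0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
By the Feynman--Kac formula,
\[
K_t(x,y)=\frac1{\sqrt{4\pi t}}\,e^{-(x+\alpha t-y)^2/4t}\ \E\Big[\exp\int_0^tf'\big(m(B^{x,y}_s)\big)\,ds\Big],
\]
where $B^{x,y}$ is a Brownian bridge from $x$ to $y$ in time $t$, with variance $2$ per unit time. Since $f'$ is bounded and $\rho(y)/\rho(x)\leq e^{|x-y|}$, this gives \eqref{eq:gauss}. It also shows that $K_1$ is bounded away from zero on compact sets and, by time reversal of the bridge, that $e^{\alpha x}K_t(x,y)$ is symmetric. Differentiating \eqref{eq:m} gives $\cL\varphi=0$, so $S_t\varphi=\varphi$. By symmetry, $\ell(K_t(\cdot,y))=\psi(y)$.

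\medskip\noindent\emph{Proof of \eqref{eq:gap}.}
The ratio $\cL\rho/\rho$ tends to $f'(1)<0$ at $-\infty$, and to $(\lambda-1)(\lambda-\alpha+1)<0$ at $+\infty$. Hence $\cL\rho\leq-c\rho+C\varphi$. Since $\partial_tS_t\rho=S_t\cL\rho$, it follows that
\begin{equation}\label{eq:lyap}
S_t\rho\leq e^{-ct}\rho+C\varphi\leq C\rho .
\end{equation}
The Markov kernel $P(x,dy)=K_1(x,y)\varphi(y)\,dy/\varphi(x)$ has the invariant probability measure $\pi=\varphi\psi\,dx$. By \eqref{eq:lyap}, the function $V=\rho/\varphi$ satisfies $PV\leq e^{-c}V+C$. It is continuous and positive, and tends to infinity at $\pm\infty$. So $1+V\leq CV$, and the sublevel sets of $V$ are compact. On each of them, $P(x,\cdot)$ dominates a fixed multiple of Lebesgue measure on $[0,1]$. Applying \eqref{eq:harris} to $g/\varphi$ gives \eqref{eq:gap} for integer $t$, and \eqref{eq:lyap} extends it to all $t$.

\medskip\noindent\emph{Proof of \eqref{eq:J}.}
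For $t\leq1$ we have $K_t\leq Ct^{-1/2}$, so $|J_t(y)|\leq Ct^{-1/2}\psi(y)$. Let $t>1$. By \eqref{eq:gauss}, $\|K_1(\cdot,y)\|\leq C/\rho(y)$. Applying \eqref{eq:gap} to $K_t(\cdot,y)=S_{t-1}K_1(\cdot,y)$, we obtain
\[
|K_t(x,y)-\varphi(x)\psi(y)|\leq Ce^{-ct}/\rho(y).
\]
Differentiating \eqref{eq:m} twice gives $f''(m)\varphi^2=-\cL m''$. Integrating by parts and using $\cL\varphi=0$, we deduce that $\ell(f''(m)\varphi^2)=0$. We may therefore subtract $\varphi(x)^2\psi(y)^2$ from $K_t(x,y)^2$ in the definition of $J_t$. Factorising the difference of squares,
\[
|J_t(y)|\leq\frac{Ce^{-ct}}{\rho(y)}\int_\R\psi(x)\big(K_t(x,y)+\varphi(x)\psi(y)\big)\,dx=2Ce^{-ct}\,\frac{\psi(y)}{\rho(y)} .
\]
This proves \eqref{eq:J}, after decreasing $c$.
\end{proof}

\appendix

\section{Initial conditions}\label{app}

In \cite{EFHP}, constants $K_0>0$, $a_1\in(0,1)$ and $C_1\geq1$ are given, and $a_2>0$ is then taken sufficiently small. The functions $u^N_0:\R\to[0,1]$ are continuous and satisfy, in particular:
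\begin{enumerate}
\item[(i)] $\|u^N_0-m_{\eta^N}\|_{2,\alpha}\leq N^{-a_1}$ for some $|\eta^N|\leq K_0$;
\item[(ii)] $u^N_0=1$ on $(-\infty,-N]$ and $u^N_0=0$ on $[(1+a_2)\log N,\infty)$;
\item[(iii)] $|u^N_0(x)-u^N_0(y)|\leq C_1|x-y|^{a_1}$ for $|x-y|\leq1$;
\item[(iv)] $u^N_0(x)\leq N^{a_2}e^{-(1-a_2)x}$ and $1-u^N_0(x)\leq C_1(e^{a_1x}+N^{-a_1})$ for all $x$.
\end{enumerate}
The last condition is printed in \cite{EFHP} as $u^N_0(x)\vee(1-u^N_0(x))\leq C_1(e^{-a_1x}+N^{-a_1})$. No function satisfies this for large $N$, since the left-hand side is at least $1/2$. A sign is missing in the argument of $1-u^N_0$, and (iv) is the form used in their Section~6.

The corrected assumption is not vacuous. For suitable constants and large $N$, it is satisfied by the function which equals $1$ on $(-\infty,-N]$, $m$ on $[1-N,\log N-1]$ and $0$ on $[\log N,\infty)$, and is linear on the two remaining intervals.

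\begin{lemma}
If $a_2$ is sufficiently small, then (i)--(iv) imply Assumption~\ref{ass}.
\end{lemma}

\begin{proof}
Let $z=u^N_0-m_{\eta^N}$. By (iii), $|z|\geq|z(x)|/2$ on an interval of length $c|z(x)|^{1/a_1}$ to the right of $x$. So (i) gives
\[
|z(x)|^{2+1/a_1}e^{\alpha x}\leq CN^{-2a_1}.
\]
We use this for $x\geq-(a_1/\alpha)\log N$. For smaller $x$ we use (iv) and the exponential decay of $1-m$. Together these give $\|z\|_\infty\leq CN^{-c_1}$, where $c_1>0$ does not depend on $a_2$.

Suppose that $a_2<\min(1/4,c_1/2)$. For $x\geq0$, (iv) gives $|z(x)|\leq CN^{a_2}e^{-3x/4}$, and therefore
\[
|z(x)|\leq C\big(N^{-c_1}\big)^{1/3}\big(N^{a_2}e^{-3x/4}\big)^{2/3}=CN^{-(c_1-2a_2)/3}e^{-x/2}.
\]
This proves the first bound in Assumption~\ref{ass}. By (ii) and (iv), $u^N_0$ is a front,
\[
\int_0^\infty u^N_0e^x\,dx\leq a_2^{-1}N^{a_2(2+a_2)}\leq CN\qquad\text{and}\qquad\int_{-\infty}^0(1-u^N_0)\,dx\leq N .\qedhere
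\]
\end{proof}

\end{document}
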